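\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Hyp}[Th]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Con}[Th]{Construction}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GaL}{\Gamma\mathrm L}
\newcommand{\PGaL}{\mathrm P\Gamma\mathrm L}
\newcommand{\Ree}{\mathrm{Ree}}
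\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1}}

\title[Imprimitive rank 3 partial linear spaces]{Imprimitive rank 3 partial linear spaces without the semiprimitivity hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The automorphism group of a proper partial linear space has rank at least $3$ on points. Baykalov, Devillers and Praeger determined the spaces with an imprimitive rank $3$ group that is semiprimitive. We drop semiprimitivity, and complete the classification whenever the number of points is not a prime power, and also whenever the group induced on the blocks of imprimitivity is almost simple. The connected spaces arising from groups that are not semiprimitive form six families of cones, two families related to commutative Moufang loops, and twenty-three individual examples.
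\end{abstract}
\maketitle

\section{Introduction}

A finite \emph{partial linear space} $\D$ consists of a set $\Omega$ of points and a set of lines, here all of one size $k\ge2$, with at most one line through any two points. It is \emph{proper} if $k\ge 3$ and some two points are not collinear. A group $G$ of automorphisms of a proper space has rank $3$ on $\Omega$ exactly when it is transitive on ordered collinear pairs and on ordered non-collinear pairs.

For primitive $G$ these spaces were classified, up to some affine cases, in \cite{D05,D08,BDFP}. An imprimitive rank $3$ group has a unique nontrivial block system $\Sigma$, and $G^\Sigma$ is $2$-transitive, hence affine or almost simple. Devillers and Hall \cite{DH} settled the case $|\Sigma|=k=3$. The strongest general result is due to Baykalov, Devillers and Praeger \cite[Theorem 1.11]{BDP}. Using the lists of groups in \cite{DGLPP,HLZ,LYZ} and their own earlier work, they found all the spaces for which $G$ is \emph{semiprimitive}, that is, every normal subgroup is transitive or semiregular.

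The remaining imprimitive rank $3$ groups have not been classified, although Huang, Li and Zhu \cite{HLZ} have divided them into classes. We do not need such a classification, because the lines force the kernel of $G$ on $\Sigma$ to be small. Our only assumption is the following.

\begin{Hyp}\label{hyp}
The group $G\le\mathrm{Sym}(\Omega)$ is imprimitive of rank $3$, and either $|\Omega|$ is not a prime power or $G^\Sigma$ is almost simple.
\end{Hyp}

A space is \emph{connected} if its collinearity graph is. The spaces in our main result are defined in Section~\ref{s:ex}.

\begin{Th}\label{main}
Let $\D$ be a connected proper partial linear space admitting a group $G$ that satisfies Hypothesis~$\ref{hyp}$ and is not semiprimitive. Then $\D$ is isomorphic to one of the following:
\begin{enumerate}
\item $\Cone(M,t)$, with $M$ as in Table~$\ref{t1}$ and $t\ge1$;
\item $\Cone(M,1)$, with $M$ as in Table~$\ref{t2}$;
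\item $\mathrm{CM}(q)$ or $\mathrm{CMU}(q)$, with $q$ a power of $3$, or $\mathrm{TU}(4)$;
\item the space $\D_{120}$, with $120$ points and lines of size $8$.
\end{enumerate}
Conversely, each of these spaces admits such a group.
\end{Th}

\begin{table}[ht]\small
\begin{tabular}{|c|c|p{7.6cm}|c|}\hline
Line&$F$&Set $\Sigma$ of points of $\PG(M)$&$\cS$\\\hline
1&$\F_q$&all of $\PG(n-1,q)$, $n\ge2$&$\PG(n-1,q)$\\
2&$\F_{q^2}$&the Hermitian curve in $\PG(2,q^2)$, $q\ge3$&Hermitian unital\\
3&$\F_8$&the $28$ irreducible binary quadratic forms&Ree unital\\
4&$\F_p(\zeta_3)$&the Hesse configuration in $\PG(2,F)$, $p\ne3$&$\AG(2,3)$\\
5&$\F_p(\zeta_s+\zeta_s^{-1})$&an orbit of length $s$ of an element of order $s$ in $\PGL_2(F)$; $s\ne p$ an odd prime, $\mathbb Z_s^*=\langle-1,p\rangle$&one line\\
6&$\F_p(\lambda)$&$\{\infty,0,1,\lambda\}$; $p$ odd, $\lambda^{p^i}=1/(1-\lambda)$ for some $i\ge0$&one line\\\hline
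\end{tabular}
\caption{Systems of points ($\zeta_s$ is a primitive $s$th root of unity)}\label{t1}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{|c|p{7.6cm}|c|c|}\hline
Line&Set $\Sigma$ of subspaces of $\PG(M)$&$\cS$&Possible $G^\Sigma$\\\hline
7&$m$ lines of $\PG(3,q)$, where $m=5$, $q\in\{3,5,7,11,23\}$, or $m=6$, $q\in\{4,5,9,11,19,29,59\}$, or $m=7$, $q=9$&one line&$S_5$, $A_6$, $A_7$\\
8&$m$ solids of $\PG(7,2)$, $m\in\{7,8,9\}$&one line&$A_m$\\
9&$28$ solids of $\PG(7,3)$&one line&$\Sp_6(2)$\\
10&$28$ lines of $\PG(3,8)$&one line&$\PGaL_2(8)$\\
11&$16$ lines of $\PG(3,9)$&one line or $\AG(2,4)$&$2^4{:}\SL_2(4)$\\
12&$25$ lines of $\PG(4,11)$&$\AG(2,5)$&$5^2{:}\SL_2(5)$\\\hline
\end{tabular}
\caption{The twenty-one sporadic systems}\label{t2}
\end{table}

The disconnected spaces are easily described (Section~\ref{s:dis}). Together with \cite{BDP}, this gives the following.

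\begin{Cor}\label{cor}
The proper partial linear spaces with an imprimitive rank $3$ group $G$ are classified, except when $|\Omega|$ is a prime power and $G^\Sigma$ is affine.
\end{Cor}

\begin{Rem}
We do not settle the excluded case. It includes a problem on semifields. Suppose that the autotopisms of a finite semifield are transitive on the nonzero elements in each of the two arguments. Then the subspaces $\{(x,x\circ y)\}$, one for each $y$, give a rank $3$ space by Lemma~\ref{l:ex}.
\end{Rem}

\begin{Rem}
Most ingredients of the examples are classical, and we make no claim that individual spaces are new. See \cite{Na} for line 3, \cite{Dye} for line 8 and \cite{K82} for line 9. Line 10 occurs in the Ott--Schaeffer plane of order $64$, and line 12 consists of the Horrocks--Mumford lines \cite{HM} over $\F_{11}$. The space $\mathrm{CM}(3)$ comes from the commutative Moufang loop of order $81$ and exponent $3$ \cite{Br}. The fields in part (3) reflect the cohomology computed by Bell \cite{Bell} and Avrunin \cite{Av}. The group of Construction~\ref{c:120} lies in class (D) of \cite{HLZ}, for which the preprint version of that paper asks for an example.
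\end{Rem}

Section~\ref{s:ex} contains the constructions. In Section~\ref{s:ker} we attach to $G$ a family of subspaces. Section~\ref{s:meet} treats the case in which these subspaces meet, and Sections~\ref{s:as} and~\ref{s:aff} treat the case in which they do not. Theorem~\ref{main} is proved in Section~\ref{s:main}. We use the lists of $2$-transitive groups \cite{Ca} and of small modular representations \cite{JLPW}, but no new machine computation.

\section{Partial linear spaces arising from systems of subspaces}\label{s:ex}

We call subspaces \emph{disjoint} if they meet in $0$, and write $U^\#=U\setminus\{0\}$.

\subsection{Definition and properties of $\D(\U,c)$}

\begin{Def}
Let $\cS$ be a linear space on $\Sigma$ with lines of size $k\ge3$, possibly with just one line. An \emph{$\cS$-system} is a family $\U=(U_\sigma)_{\sigma\in\Sigma}$ of pairwise disjoint $d$-subspaces spanning an $\F_p$-space $V$, such that $U_\ell=\sum_{\sigma\in\ell}U_\sigma$ has dimension $2d$ for every line $\ell$. Put
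\[
I=\bigoplus_{\sigma\in\Sigma}U_\sigma,\qquad R_\ell=\ker\Big(\bigoplus_{\sigma\in\ell}U_\sigma\to U_\ell\Big),\qquad \cC=\mathrm{coker}\Big(I^*\to\bigoplus_\ell R_\ell^*\Big).
\]
The system is \emph{universal} if $V=I/\sum R_\ell$. A subgroup $H\le\GL(V)$ preserving $\U$ and $\cS$ is \emph{admissible} if it is $2$-transitive on $\Sigma$ and $H_\sigma$ is transitive on $U_\sigma^\#$.

For $c=(c_\ell)\in\bigoplus R_\ell^*$, the points of $\D(\U,c)$ are the elements of the disjoint union of the $U_\sigma^*$. Its lines are the sets $\{f_\sigma\mid\sigma\in\ell\}$, with $f_\sigma\in U_\sigma^*$, such that $\sum f_\sigma$ restricts to $c_\ell$ on $R_\ell$.
\end{Def}

Replacing $V$ by $I/\sum R_\ell$ does not change $\D(\U,c)$; this is the universal cover in the sense of \cite{RS}. Translation by $I^*$ shows that the space depends only on the class $[c]\in\cC$. We have $[c]=0$ exactly when there is a \emph{section}, that is, a transversal of the $U_\sigma^*$ containing the line through any two of its points. If $\cS$ is one line, then $\cC=0$.

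\begin{Lem}\label{l:ex}
Let $\U$ be universal, let $N=V^*$, and let $H$ be admissible and fix $[c]$. Then $\D(\U,c)$ is a connected proper partial linear space with an imprimitive rank $3$ group $N.H$ that is not semiprimitive.
\end{Lem}

\begin{proof}
For distinct $\sigma,\tau\in\ell$ we have $\bigoplus_{\rho\in\ell}U_\rho=U_\sigma\oplus U_\tau\oplus R_\ell$, so points over $\sigma$ and $\tau$ lie on a unique line. The group $N$ acts by translations and is transitive on $U_\sigma^*\times U_\tau^*$, so it is intransitive and not semiregular. Each $h\in H$, followed by a suitable translation, is an automorphism. Admissibility now gives rank $3$.
\end{proof}

If $M$ is an $F$-space with a system $(M_\sigma)$ of $F$-subspaces, we write $\Cone(M,t)$ for $\D((M_\sigma\otimes F^t),0)$. When the $M_\sigma$ are points, this is the cone over $\Sigma$ in $\PG(M\oplus F^t)$ with its vertex $\PG(F^t)$ removed. In that case any $2$-transitive collineation group of $\Sigma$, together with $\GL_t(F)$, gives an admissible group. Such collineation groups are well known for lines 1--4 of Table~\ref{t1}. In line 5 take the stabiliser of the orbit in the normaliser in $\PGaL_2(F)$ of the given element. In line 6 take the four-group preserving the cross-ratio, extended by a semilinear element that fixes $\lambda$ and cycles the other three points.

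\subsection{The sporadic systems}

\begin{Con}\label{c:spor}
The systems of Table~\ref{t2} are as follows. In each case the stabiliser of $M_\sigma$ is transitive on its points, so adjoining the scalars gives an admissible group.

\case{Line 7.} Take singular vectors $x_1,\dots,x_m$ with $(x_i,x_j)=1$ for $i\ne j$, and factor out $\sum x_i$ if $p\mid m-1$. For the listed $(m,q)$ this quadratic space embeds in the Klein space $\Lambda^2\F_q^4$; for $m=6$ and $p\ne 2,5$ the condition is that $5$ be a square. The $x_i$ are then pairwise skew lines $M_i$. Even permutations induce collineations and odd ones induce correlations. For $m=5$, composing with the reflection in $\langle x_1,\dots,x_5\rangle^\perp$ turns the odd ones into collineations too. A transposition fixing $x_1$ interchanges the factors of $x_1^\perp/\langle x_1\rangle\cong M_1\otimes M/M_1$. Hence $S_4$, $A_5$ or $A_6$, respectively, is faithful on $\PG(M_1)$, and for the listed $q$ it is transitive.

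\case{Line 8.} The group $A_9$ permutes naturally the nine solids of a spread of $Q^+(7,2)$, and $A_8$ acts on one solid as $\SL_4(2)$ \cite{Dye}. Take $m$ of the solids.

\case{Line 9.} Embed $E_7/3E_7$, where $E_7$ is the root lattice, in an orthogonal space $E_7/3E_7\perp\langle e\rangle$ of type $O_8^+(3)$. The minimal vectors of the dual lattice give $28$ singular points, no two orthogonal. Triality turns them into disjoint solids, and the stabiliser in $2.\Sp_6(2)$ of one solid induces a group containing $\Sp_4(3)$ on it.

\case{Line 10.} Let $M$ be the space of binary cubic forms over $\F_8$, and let $M_\sigma$ consist of the multiples of an irreducible quadratic $\sigma$. A subgroup of order $9$ of $\SL_2(8)$ is regular on $\PG(M_\sigma)$.

\case{Line 11.} In an orthonormal basis of the Klein space over $\F_9$, take the $16$ points $\langle(\pm1,\dots,\pm1)\rangle$ with an even number of minus signs. They are singular, no two are orthogonal, and they admit $2^4{:}A_6$. As in line 7, $A_6$ is faithful on $\PG(M_\sigma)$. A subgroup $A_5$ that is transitive on the coordinates is transitive on $\PG(M_\sigma)$, and acts on $2^4$ as $\SL_2(4)$. It defines the plane $\AG(2,4)$.

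\case{Line 12.} Let $M$ be the space of functions $\F_5\to\F_{11}$, with the projective Weil representation of $5^2{:}\SL_2(5)$. Take the $25$ images of the $2$-space of odd functions. Its images under multiplication by the powers of $y\mapsto\zeta_5^y$ are pairwise disjoint and span a hyperplane, so this is an $\AG(2,5)$-system. The group $\SL_2(5)$ is transitive on $\PG(1,11)$.
\end{Con}

\subsection{Definitions and properties of $\mathrm{CM}(q)$, $\mathrm{CMU}(q)$ and $\mathrm{TU}(4)$}\label{s:tw}

Let $\U$ be the system of points of $\PG(n-1,q)$. The points of $\D(\U,c)$ are the subspaces $\langle(u,x)\rangle$ of $V\oplus\F_q$ with $u\ne0$. For independent $u,v$, the line through $\langle(u,x)\rangle$ and $\langle(v,y)\rangle$ contains a unique point $\langle(u+v,x+y+e(u,v))\rangle$. Put $e=0$ on dependent pairs. Then $e$ is symmetric and homogeneous of degree $1$, and the \emph{associator}
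\begin{equation}\label{e:A}
A(u,v,w)=e(u,v)+e(u+v,w)-e(v,w)-e(u,v+w)
\end{equation}
vanishes on dependent triples. Conversely, any such $e$ defines an addition under which the preimage of each $2$-space is a vector space, so it comes from some $c$. The function $A$ depends only on $[c]$, and does so linearly. If $A=0$, then all of $V\oplus\F_q$ is a vector space under the new addition, and a complement to $\F_q$ is a section. Thus $A$ determines $[c]$.

\begin{Def}
For $q=3^f$ and $n=3$, let $\mathrm{CM}(q)$ be the space given by
\[
e(u,v)^3=(u_3-v_3)(u_1v_2-u_2v_1).
\]
Let $\mathrm{CMU}(q)$ be the restriction of $\mathrm{CM}(q^2)$ to the points over the Hermitian curve $u_1u_3^q+u_2^{q+1}+u_3u_1^q=0$.
\end{Def}

Expanding \eqref{e:A} gives $A^3=\det(u,v,w)$. Hence $[c]$ is nonzero and fixed by $\SL_3(q)$. Lemma~\ref{l:ex} applies to these two spaces with $H=\SL_3(q)$ and $H=\SU_3(q)$, respectively.

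\begin{Lem}\label{l:cmu}
The class of $\mathrm{CMU}(q)$ is nonzero.
\end{Lem}

\begin{proof}
A Sylow $3$-subgroup $Q$ of $\SU_3(q)$ consists of maps $g\colon u\mapsto(u_1,u_2+\xi u_1,u_3+\eta u_2+\theta u_1)$, and every $\xi\in\F_{q^2}$ occurs. One checks that the lifts of $g$ fixing $\langle(0,0,1;0)\rangle$ are
\[
(u,x)\mapsto\big(ug,\ x+(\theta u_1^2u_2-\eta u_1u_2^2)^{1/3}+\lambda u_1+\mu u_2\big),\qquad\lambda,\mu\in\F_{q^2}.
\]
If there were a section through this point, its stabiliser would contain an isomorphic lift of $Q$. A lift of a central element, with parameters $\theta_0\ne0$ and $\mu_0$, commutes with a lift of $g$ only if $\theta_0\xi+\mu_0^3\xi^3=0$. This cannot hold for all $\xi\in\F_{q^2}$.
\end{proof}

Now let $\U$ be the Hermitian system, $S=\SU_3(q)$ and $B=S_\sigma=Q{:}T_0$, where $T_0=\{\diag(x,x^{q-1},x^{-q})\}$. We say that the character $x\mapsto x^w$ has \emph{weight} $w$, read modulo $q^2-1$. The weights are
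\begin{equation}\label{e:wt}
-1\ \text{on }U_\sigma^*,\qquad 1-q,\ q\ \text{on }U_\sigma^\perp\le N,\qquad 2-q\ \text{on }Q/Z(Q),\qquad q+1\ \text{on }Z(Q).
\end{equation}
For each line $\ell$, the centre of $S_\ell$ contains an element $z_\ell$ of order $q+1$, which acts on $U_\ell$ as a nontrivial scalar.

\begin{Con}
Let $q=4$. By \eqref{e:wt}, $Q/Z(Q)\cong U_\sigma^*$ as $\F_2T_0$-modules. So $B$ has an affine action on $U_\sigma^*$ in which $Q$ induces all translations. Inducing this action to $S$ and adding the translations by $N$ gives an action of $N{:}S$ on $65\cdot16$ points. The element $z_\ell$ fixes one point over each point of $\ell$. The $N$-images of these fixed point sets are the lines of $\mathrm{TU}(4)$.

Its class is nonzero. Indeed, the stabiliser of a section would be a complement to $N$, hence conjugate to $S$ since $H^1(S,N)=0$ \cite{JP}, whereas $B$ fixes no point of $U_\sigma^*$.
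\end{Con}

\subsection{Definition and properties of $\D_{120}$}

\begin{Con}\label{c:120}
Let $N=\F_2^4$, $X=A_7<\GL(N)$, $G=N{:}X$ and $\sigma\in N^\#$. Then $X_\sigma\cong\SL_3(2)$, and $NX_\sigma/\langle\sigma\rangle\cong\mathrm{AGL}_3(2)$ has two classes of complements to $N/\langle\sigma\rangle$. Let $G_\alpha$ be the preimage of a complement not conjugate to $X_\sigma$, and let $\Omega$ be its coset space. This has $15$ blocks of size $8$, indexed by $N^\#$.

As an $X_\sigma$-module, $N$ is the extended Hamming code in the projective permutation module $\F_2^8$, and the quotient $N^*$ has no nonzero fixed vector. Hence $H^1(X_\sigma,N)=0$. So $G_\alpha$ does not split over $\langle\sigma\rangle$, and $G_\alpha\cong\SL_2(7)$. Its only involution $\sigma$ moves every point $\beta$ outside the block of $\alpha$. Thus $G_{\alpha\beta}$ has odd order and embeds in a two-point stabiliser $A_4$ of $X$. As $336/3=112$, we get $|G_{\alpha\beta}|=3$, and $G$ has rank $3$.

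The stabiliser $P<X$ of a plane of $\PG(3,2)$ is $2$-transitive on the $8$ points off the plane, with point stabiliser $7{:}3$. This subgroup fixes a point of the corresponding block, so $P$ has a $2$-transitive orbit $L$ of length $8$ on $\Omega$. Two-point stabilisers in $P$ have order $3$, so they are the full stabilisers in $G$. Hence $L^G$ is the line set of a partial linear space $\D_{120}$. Adding the blocks as lines gives a Steiner system $S(2,8,120)$.
\end{Con}

\section{The kernel of the action on blocks}\label{s:ker}

We first record two classifications.

\begin{Th}[Hering; see {\cite[Appendix 1]{Li}}]\label{hering}
Let $H_0\le\GL_d(p)$ be transitive on nonzero vectors. Then $H_0\le\GaL_1(p^d)$, or $H_0$ has one of the following normal subgroups $Y$:
\begin{enumerate}
\item $\SL_b(q)$, $\Sp_b(q)'$ or (for $b=6$, $p=2$) $G_2(q)'$, where $q^b=p^d$ and $Y$ is perfect;
\item $A_7$ for $p^d=2^4$, $\SL_2(13)$ for $p^d=3^6$, or $\SL_2(5)$ for $p^{d/2}\in\{9,11,19,29,59\}$;
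\item $Q_8$ for $p^d=3^2,5^2,7^2,11^2,23^2$, or $2^{1+4}_-$ for $p^d=3^4$.
\end{enumerate}
\end{Th}

We use the following consequences. A normal subgroup of $H_0$ that is abelian or reducible is cyclic and generates a field (compare \cite[Section 2]{HLZ}). The only noncyclic abelian chief factor that can occur is $Y/Z(Y)$ in (3), and if it has order $16$ then $H_0$ is not transitive on its nonidentity elements. The only nonabelian composition factors occurring in two different characteristics are $A_5$, $A_6$, $\PSL_2(7)$ and $\PSL_2(13)$.

\begin{Th}[Kantor \cite{K85}]\label{kantor}
Let $\cS$ be a linear space with more than one line, lines of size at least $3$, and a $2$-transitive group $X$. Then one of the following holds:
\begin{enumerate}
\item $\cS=\PG(n-1,q)$, and $X\ge\PSL_n(q)$ or $(n,q,X)=(4,2,A_7)$;
\item $\cS$ is a Hermitian or Ree unital, and $X\ge\PSU_3(q)$ or $X\ge\Ree(q)$, respectively;
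\item $X$ is affine, the lines are cosets of subgroups of its socle, and $\cS$ is an affine space over a field or has $3^4$ or $3^6$ points.
\end{enumerate}
\end{Th}

Let $\kappa$ be the least number of points of $\cS$ lying in no proper subspace. Then $\kappa=2$ for one line and $\kappa=n$ in (1). In (2) we have $\kappa=3$, since a proper subspace has at most $q^2$ points and a subspace containing a triangle has more. In (3), with $s^n$ points and $s$ prime, $\kappa\le n+1$, and $\kappa\le n/2+1$ if $s=2$.

From now until Section~\ref{s:dis}, $\D$ and $G$ are as in Theorem~\ref{main}. Put $X=G^\Sigma$, $m=|\Sigma|$ and $r=|\sigma|$, and let $K$ be the kernel of $G$ on $\Sigma$. Points are collinear exactly when they lie in different blocks, so $m\ge k\ge3$. We take $\alpha\in\sigma$ and $\beta\in\tau\ne\sigma$, and let $L$ be the line through them. Every normal subgroup of $G$ is transitive or lies in $K$, so $K$ is not semiregular. The next lemma, and the division into Section~\ref{s:meet} and the later sections, follow the reduction in \cite{HLZ}.

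\begin{Lem}\label{l:N}
The group $G_\sigma^\sigma$ is affine, say $r=p^d$. The elements of $K$ that act as translations on every block form a normal subgroup $N$, which is not semiregular.
\end{Lem}

\begin{proof}
Suppose that the $2$-transitive group $G_\sigma^\sigma$ is almost simple. As $m\ge3$ and $K\ne1$, the group $G$ contains the product of the socles on all the blocks \cite[Theorem 1.1]{DGLPP}. But $K_{\alpha\beta}$ fixes $L$ pointwise, a contradiction. So $G_\sigma^\sigma$ is affine. A minimal normal subgroup of $G$ in $K$ lies in $N$, so $N$ is transitive on each block.

Suppose that $N$ is semiregular. Then $K=N{:}K_\alpha$, and $K_\alpha\ne1$ is a normal subgroup of the transitive linear group induced by $G_\alpha$ on $N$. Let $Y\ne1$ be characteristic in $K_\alpha$. It is faithful on each block, and its orbits outside $\sigma$ have a common length, which is therefore a power $p^i>1$. So $Y$ is not a $p'$-group, and by irreducibility it is not a $p$-group. By Theorem~\ref{hering} we may take $Y$ nonabelian simple. Guralnick's list of subgroups of prime power index \cite{Gu} leaves $Y=\GL(N)=\SL_3(2)$ or $\SL_4(2)$. Then $|H^1(Y,N)|\le2<m$, so two points in different blocks have the same stabiliser in $NY$. This contradicts $p^i>1$.
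\end{proof}

Let $V=\mathrm{Hom}(N,\F_p)$, and let $U_\sigma\le V$ be the annihilator of the pointwise stabiliser $N_{(\sigma)}$. The $U_\sigma$ have dimension $d$ and span $V$. They are not all equal, so they are distinct by the primitivity of $X$. Hence $H=G/N$ is faithful on $V$, and $H_\sigma$ is transitive on $U_\sigma^\#$. Since $N_{\alpha\beta}$ fixes $L$ pointwise,
\begin{equation}\label{e:col}
U_\rho\le U_\sigma+U_\tau\quad\text{for every block $\rho$ meeting $L$.}
\end{equation}

Suppose that the $U_\sigma$ are pairwise disjoint. Then $N$ is transitive on $\sigma\times\tau$, so the lines meeting $\sigma$ and $\tau$ form one $N$-orbit. The projections of the lines to $\Sigma$ therefore form a linear space $\cS$. By \eqref{e:col}, $\U=(U_\sigma)$ is an $\cS$-system, and $\D\cong\D(\U,c)$ with $H$ admissible and fixing $[c]$. In this case we always replace $\U$ by its universal cover.

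\begin{Lem}\label{l:M}
Suppose that the $U_\sigma$ are pairwise disjoint. Then $V=M\otimes_FF^t$ and $U_\sigma=M_\sigma\otimes F^t$, where $(M_\sigma)$ is a universal $\cS$-system of subspaces of dimension $a$ over a field $F$. Moreover:
\begin{enumerate}
\item every additive map of $M$ preserving all the $M_\sigma$ is a scalar in $F$;
\item $a=1$ or $t=1$, and $\dim M\le\kappa a$;
\item $X\le\PGaL(M)$, its socle lies in $\PGL(M)$, and $X_\sigma$ is transitive on the $\nu=(|F|^a-1)/(|F|-1)$ points of $\PG(M_\sigma)$.
\end{enumerate}
Let $g\in\GL(M)$ induce an element of $X$, fix a line $\ell\ni\sigma$, and act trivially on $M_\sigma$. Then:
\begin{enumerate}\setcounter{enumi}{3}
\item if $g$ fixes three points of $\ell$, it is trivial on $M_\ell$;
\item if $g$ moves a point of $\ell$, its fixed space in $M_\ell$ is $M_\sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mathcal E$ be the ring of endomorphisms of $V$ preserving each $U_\sigma$. For distinct $\sigma,\tau,\rho\in\ell$ we have $U_\sigma\cong U_\ell/U_\rho\cong U_\tau$, so $\mathcal E$ is faithful on $U_\sigma$. The same isomorphisms prove (4). Since $H_\sigma$ normalises $\mathcal E$ and is transitive on $U_\sigma^\#$, the module $U_\sigma$ is semisimple and homogeneous. So $\mathcal E$ is a matrix ring $\mathrm{Mat}_t(F)$. This gives the tensor decomposition and (1). The group $H$ preserves tensor rank, so $a=1$ or $t=1$. The subspaces at $\kappa$ generating points span $M$, proving (2). Part (3) follows since $K/N\le\mathcal E^\times$ and $X$ is not cyclic. In (5), a fixed vector outside $M_\sigma$ would give a nonzero fixed vector in $M_\tau\cap M_{\tau g}=0$, where $\tau g\ne\tau$.
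\end{proof}

When $X$ is almost simple we write $T$ for its socle. We say that $X$ has \emph{Lie type} if $T$ is $\PSL_n(q)$, $\PSU_3(q)$, $\mathrm{Sz}(q)$ or $\Ree(q)$ (the last with $q>3$) in its natural action. We then write $Q_\sigma$ for the unipotent radical of $T_\sigma$.

\begin{Lem}\label{l:list}
Let $X$ be almost simple, and let $X_\sigma$ act transitively on the $\nu$ points of $\PG(a-1,F)$, where $a\ge2$.
\begin{enumerate}
\item If $X$ has Lie type, then $Q_\sigma$ acts trivially unless $T$ is $\PSL_2(4)$, $\PSL_3(2)$, or $\PSL_2(q)$ with $q$ prime.
\item Otherwise $X=\Ree(3)$, or $X_\sigma$ is almost simple and faithful, and $(T,m)$ is one of $(A_m,m)$ with $6\le m\le9$, $(A_7,15)$, $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{11},12)$, $(M_{22},22)$, $(\Sp_6(2),28)$.
\item If $q\ge5$ is prime, $a\ge(q-1)/2$ and $\nu\mid q(q-1)$, then $(q,a)=(5,2)$ or $(7,3)$.
\end{enumerate}
\end{Lem}

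\begin{proof}
In (1), $Q_\sigma/\Phi(Q_\sigma)$ is a chief factor of $X_\sigma$, and if it has order $16$ then $X_\sigma$ is transitive on its nonidentity elements. Now use the consequences of Theorem~\ref{hering}. For (2), compare the point stabilisers in the list of $2$-transitive groups with Theorem~\ref{hering}, noting that $S_8\not\le\GL_4(2)$. In (3), the bound $\nu\ge2^a-1$ gives $q\le17$, and these values are checked directly.
\end{proof}

\section{The case of intersecting subspaces}\label{s:meet}

\begin{Th}\label{t:meet}
If $D=U_\sigma\cap U_\tau\ne0$, then $\D\cong\D_{120}$.
\end{Th}

\begin{proof}
The $N$-orbits on $\sigma\times\tau$ form an affine space $A_{\sigma\tau}$ with translation group $D^*$, and $H_{\sigma\tau}$ is transitive on it. We use two consequences.
\begin{enumerate}
\item[(i)] A normal subgroup of $H_{\sigma\tau}$ with a fixed point on $A_{\sigma\tau}$, for instance a normal $p'$-subgroup, is trivial on $A_{\sigma\tau}$ and on $D$.
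\item[(ii)] No subgroup $G_1$ with $G=NG_1$ preserves a transversal of $\Sigma$.
\end{enumerate}
Now $K$ is reducible on each $U_\sigma$, so $K/N$ is a $p'$-group. By (i) it is trivial on $D$, hence on $U_\sigma$. Thus $K=N$ and $X\le\GL(V)$. Also $d\ge2$. By \eqref{e:col}, the sets $\{\rho\mid U_\rho\le U_\sigma+U_\tau\}$ are the lines of a linear space with lines of size at least $3$, and
\begin{equation}\label{e:dim}
\dim V\le d+(\kappa-1)(d-\dim D).
\end{equation}

\case{Case 1: $X=E{:}X_0$ is affine, with $m=s^n$.} Here $s\ne p$, so $E$ lifts to $G$ and $G=N\,N_G(E)$. Let $B=N_G(E)_\sigma$. If $B$ fixes a point $\alpha\in\sigma$, or if $C_N(E)\ne1$ (so that $C_N(E)$ is transitive on $\sigma$), then $G_1=EB_\alpha$ violates (ii). So $B\cong X_0$ and $H^1(X_0,U_\sigma^*)\ne0$. Hence either $U_\sigma^*$ is a chief factor of $X_0$, or the group induced by $X_0$ on $U_\sigma$ has trivial Fitting subgroup. Theorem~\ref{hering}, applied in both characteristics, gives $p=2$, and either $(m,d)=(9,2)$, or $m\ge25$ and $d\le4$. But all nontrivial characters of $E$ occur in $V$, so $m-1\le(n+1)d$. This is a contradiction.

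\smallskip
So $X$ is almost simple. As $X_{\sigma\tau}$ is reducible on $U_\sigma$, the kernel of $X_\sigma$ on $U_\sigma$ is intransitive on $\Sigma\setminus\{\sigma\}$. We apply Lemma~\ref{l:list} to $\PG(U_\sigma)$.

\case{Case 2: $X$ is neither $A_7$ of degree $15$, nor has socle $\PSL_n(q)$ of Lie type with $n\ge3$.} If $X$ has Lie type, then $Q_\sigma$ acts nontrivially on $U_\sigma$. Since abelian normal subgroups act cyclically, $T=\PSL_2(q)$ with $q\ne p$ prime. Then $d\ge(q-1)/2$ and $p^d-1\mid q(q-1)$. So $q=7$, $p^d=8$ and $|X_{\sigma\tau}|=3$, contrary to (i). If $X=\Ree(3)$, then $|X_{\sigma\tau}|=2$ forces $p=2$, and then $d=2$. By \eqref{e:dim} we get $\dim V\le4$, which is too small.

In the other cases $X_\sigma$ is almost simple and faithful on $U_\sigma$, so $p^d=2^4$ and $\dim V\le7$. This excludes groups of order divisible by $11$. For $m=7,8,9$ the group $X_{\sigma\tau}$ is irreducible on $U_\sigma$. For $m=6$ we get $\dim V=6$, so $V$ has a trivial composition factor for $A_6$. But a $3$-cycle fixing $\sigma$ and $\tau$ has no nonzero fixed vector in $U_\sigma$ or $U_\tau$, a contradiction.

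\case{Case 3: $T=\PSL_n(q)$ with $n\ge3$.} Let $\ell$ be the projective line through $\sigma$ and $\tau$. Write $T_{\sigma\tau}$ as the product of the unipotent radical $O$ of $T_\ell$, the Levi factor $Y=\SL_{n-2}(q)$ and a torus. Let $Y_1=\SL_2(q)$ be the Levi factor acting on $\ell$. The noncyclic minimal normal subgroup $Q_\sigma$ of $X_\sigma$ is trivial on $U_\sigma$. So $D$ is centralised by $\langle Q_\sigma,Q_\tau\rangle=OY_1$, and lies in $U_\rho$ for all $\rho\in\ell$.

Let $y$ be a transvection with centre $\sigma$ and axis through $\tau$. It fixes $\ell$ pointwise and is trivial on $U_\sigma$, so it is trivial on $D$ and on $U_\tau/D$. It is nontrivial on $U_\tau$, since its $X_\tau$-conjugates generate a group that is transitive on $\Sigma\setminus\{\tau\}$. Hence $p\mid q$. By Theorem~\ref{hering}, $U_\tau$ is the natural module of $\SL_{n-1}(q)$ or its dual.

The spaces $A_{\sigma\tau}$, for $\sigma,\tau\in\ell$, define classes in $H^1(Y,D^*)$ that satisfy $[A_{\sigma\tau}]+[A_{\tau\rho}]=[A_{\sigma\rho}]$. These classes are all equal, because $Y_1$ centralises $Y$ and $D$ and is $2$-transitive on $\ell$. So they vanish, and $Y$ has a fixed point on $A_{\sigma\tau}$. The group $O$ acts on $A_{\sigma\tau}$ by translations.

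If $q>2$, then $O=[O,h]$ for a diagonal $h\in Y_1$, so $O$ is trivial on $A_{\sigma\tau}$. Applying (i) to $OY$ and then to $T_{\sigma\tau}$ shows that $T_{\sigma\tau}$ is trivial on $D$. But the torus of $\SL_{n-1}(q)$ is not. So $q=2$, $X_{\sigma\tau}=OY$, and there is a nonzero $Y$-homomorphism
\begin{equation}\label{e:O}
O=\mathrm{Hom}(\F_2^n/\ell,\ell)\to D^*.
\end{equation}
Here $D^*$ is trivial of dimension $1$ or is $\F_2^n/\ell$. Hence $n\le4$ and $\dim D=d-1$.

\smallskip
If $X=A_7$ has degree $15$, then $p^d=2^3$ and $X_{\sigma\tau}=A_4$ is transitive on $A_{\sigma\tau}$, so again $\dim D=d-1$. In all surviving cases the $U_\sigma$ meet pairwise in hyperplanes and have no common nonzero vector, so $\dim V=d+1$. We may thus identify $\Sigma$ with $N^\#$, where $N_{(\sigma)}=\langle\sigma\rangle$. In particular $G_L\cap N=1$.

Let $X=\SL_3(2)$. Then $|G_{\alpha\beta}|=2$, so $G_L$ embeds in $X$, has order $2k(k-1)$ and is $2$-transitive on $L$. This forces $k=4$ and $G_L\cong S_4$. By Gasch\"utz's theorem, $G\cong\mathrm{AGL}_3(2)$. The group $H^1(S_4,N/\langle\sigma\rangle)$ has order $2$, and its two classes come from the two classes of complements in $G$. Indeed, one complement fixes a vector of $N$ and the other is $2$-transitive on $N$. So some complement preserves a transversal, contrary to (ii).

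Let $X=\SL_4(2)$. The kernel of \eqref{e:O} has order $4$ and consists of transvections, of which $A_7$ has none. So the subgroup $O\cap A_7$, of order $4$, is transitive on $A_{\sigma\tau}$. The preimage of $A_7$ in $G$ therefore has rank $3$, and we may assume that $X=A_7$.

Now $N$ lies outside the principal block of $A_7$, so $G$ splits. By (ii), $G$ acts as in Construction~\ref{c:120}. The group $G_{L,\alpha}<\SL_2(7)$ avoids the involution and properly contains $G_{\alpha\beta}$, so it is $7{:}3$. Its orbits on $\Sigma$ are $\{\sigma\}$, a plane $\pi$, and the other seven points. As $G_L$ moves $\sigma$, the line $L$ lies over $\Sigma\setminus\pi$. The group $G_{\alpha\beta}$ fixes just two points of $\tau$, and these are interchanged by the central involution of $G_\alpha$. So $L$ is unique up to $G_\alpha$, and $\D\cong\D_{120}$.
\end{proof}

\section{Systems with an almost simple group}\label{s:as}

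In this section and the next, the $U_\sigma$ are pairwise disjoint and we use the notation of Lemma~\ref{l:M}. A hat denotes a preimage in $\GaL(M)$. Here $X$ is almost simple and $S=\widehat T'$. The argument with elations in the first lemma is in the spirit of \cite{He}.

\begin{Lem}\label{l:lie}
Let $X$ have Lie type, and let $Q_\sigma$ be trivial on $\PG(M_\sigma)$. Assume that $T\ne\PSL_2(q)$ if $q$ is a prime different from $p$. Then line $1$ or $2$ of Table~$\ref{t1}$ holds.
\end{Lem}

\begin{proof}
Lift $Q_\sigma$ so that it is trivial on $M_\sigma$. The lift lies in $S$, since $Q_\sigma=[Q_\sigma,T_\sigma]$. For a line $\ell\ni\sigma$, the stabiliser $Q_{\sigma\ell}$ is transitive on $\ell\setminus\{\sigma\}$.

Suppose that $T=\PSL_n(q)$ with $n\ge3$. By Lemma~\ref{l:M}(4), $\cS=\PG(n-1,q)$, and the transvections with axis through $\tau$ are trivial on $M_\tau$. These generate the image of the stabiliser of a vector. So for every $T$, the kernel of $X_\tau$ on $\PG(M_\tau)$ is transitive on $\Sigma\setminus\{\tau\}$. Hence $\widehat X_{\sigma\tau}$ is irreducible on $M_\tau\cong M_\ell/M_\sigma$.

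\case{Claim: $p\mid q$.} Suppose not. By Lemma~\ref{l:M}(5), the group induced by $Q_{\sigma\ell}$ on $M_\ell/M_\sigma$ acts without nonzero fixed vectors, element by element. If $T=\PSL_n(q)$ with $n\ge3$, then different lines $\ell$ involve different characters of $Q_\sigma$. So $\dim M/M_\sigma=a(q^{n-1}-1)/(q-1)>(n-1)a$, a contradiction. Otherwise $Q_{\sigma\ell}$ has no noncyclic abelian subgroup. So $T=\PSU_3(q)$, $\cS$ is the unital and $q$ is prime. Then $Z(Q_\sigma)$ has no nonzero fixed vector on $M/M_\sigma$, which gives $q(q-1)\le\dim M/M_\sigma\le2a$. This is incompatible with $\nu\mid2(q^2-1)$.

\smallskip
By irreducibility, the $p$-group $Q_{\sigma\ell}$ is trivial on $M_\ell/M_\sigma$, so it induces an abelian group on $M_\ell$. Thus $\cS$ is a unital unless $T=\PSL_n(q)$. In every case we can identify $\ell$ with $\PG(1,q)$ so that the $Q_{\sigma\ell}$ induce the root groups of $\PSL_2(q)$.

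Write $M_\ell=M_\infty\oplus M_0$, and identify the two summands by means of $M_1$. Then $M_x=\{(u\phi(x),u)\}$, where $\phi$ is additive and $\phi(1)=1$. The usual product of three root elements acts as $(u,v)\mapsto\pm(-v,u)$ and induces $x\mapsto-1/x$. So $\phi(x^{-1})=\phi(x)^{-1}$. Hua's identity gives $\phi(xyx)=\phi(x)\phi(y)\phi(x)$, so $\phi$ preserves powers and is a field embedding. Hence the root groups generate $\SL_2(q)$ on $M_\ell$, acting on a sum of natural modules. This excludes $\Ree(q)$, where $S=T$ and they generate $\PSL_2(q)$ with $q$ odd.

Now $S$ is a quotient of $\SL_n(q)$ or $\SU_3(q)$, and $S_\sigma$ induces a cyclic group on $M_\sigma$. This generates a field $F_0\supseteq\phi(\F_q)$. Any $F_0$-linear map of $M_\sigma$ extends to an $S$-endomorphism of the induced module $\bigoplus M_\rho$. The extension preserves each $R_\ell$, since the map commutes with $\phi(\F_q)$. By universality and Lemma~\ref{l:M}(1), we get $a=1$ and $F=F_0$. So $\dim M\le n$ or $\dim M\le3$, respectively. Therefore $M$ is the natural module up to an automorphism, and $M_\sigma$ is the point fixed by $S_\sigma$.
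\end{proof}

\begin{Lem}\label{l:fano}
If $T=\PSL_3(2)$ has degree $7$, or $T=A_7$ has degree $15$, then line $1$ of Table~$\ref{t1}$ holds.
\end{Lem}

\begin{proof}
For both choices of $\cS$ we have $\dim M_\ell=2a$ for each projective line $\ell$. In this proof $R_\ell$ refers to these lines.

\case{Case 1: $T=\PSL_3(2)$.} By Lemma~\ref{l:lie} we may assume that $T_\sigma=S_4$ is faithful on $\PG(M_\sigma)$. Then $p$ is odd and $\nu\mid24$, so $a=2$ and $F=\F_p$ with $p\in\{3,5,7,11,23\}$. Moreover $S=\SL_2(7)$, and elements of order $8$ in $S_\sigma$ have trace $\pm\sqrt2$ on $M_\sigma$. So $p=7$ or $23$.

The modules for the $p'$-groups $S_\sigma$ and $S_\ell$ lift to the $p$-adic integers, and so does $J=\bigoplus M_\sigma$. The $S_\ell$-module $\bigoplus_{\sigma\in\ell}M_\sigma$ is the tensor product of a $2$-dimensional module with the permutation module of degree $3$. Its $2$-dimensional constituent is $R_\ell$. Let $\Pi_\ell$ be the projection of $J$ onto $R_\ell$, and put $\Pi=3\sum_\ell\Pi_\ell$. Each $3\Pi_\ell$ is the identity tensored with the all-one matrix. Hence $\mathrm{tr}\,\Pi=42$ and $\mathrm{tr}\,\Pi^2=14\cdot9+42\cdot2=210$. In characteristic $0$, $J$ has two irreducible constituents, of degrees $6$ and $8$. The eigenvalues of $\Pi$ on them are therefore $3\pm2\sqrt2$ and $3\mp\frac32\sqrt2$, which are units. So $J=\sum R_\ell$ and $M=0$, a contradiction.

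\case{Case 2: $T=A_7$.} If $a=1$, then $\cS=\PG(3,2)$, because $T_\sigma$ is insoluble. Apply Lemma~\ref{l:lie} to the subsystem on each plane. It gives $p=2$, and shows that the maps $M_\sigma\to M_\tau$ defined by the $R_\ell$ compose to the identity around every triangle. So we can choose nonzero $x_\sigma\in M_\sigma$ with sum zero on each line, and line 1 holds.

Otherwise $(F,a)=(\F_7,2)$ or $(\F_2,3)$. The calculation of Case 1, applied to a plane, excludes the first. In the second, $\cS=\PG(3,2)$, since $\F_2^6$ has no $15$ disjoint $3$-spaces. So $\dim M\le12$. The pointwise stabiliser $A_4$ of $\ell$ is centralised by a $3$-cycle $z$ that rotates $\ell$, and its endomorphism ring on $M_\sigma$ is $\F_2$. Hence $R_\ell=\{(u,uz,uz^2)\}$, and $M_\sigma\le[M,z]$. Two lines through $\sigma$ give $3$-cycles $z,z'$ that generate a subgroup $A_5$ transitive on $\Sigma$. So $M=[M,z]+[M,z']$, and
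\[
2\dim[M,z]-\dim M\ge3.
\]
The module $M$ has no trivial quotient. So its composition factors lie in the block with simple modules $4$, $4^*$ and $6$. These contribute $4$, $4$ and $-2$ to the left side. As $\dim M\le12$, the factor $6$ does not occur. Extensions among $4$ and $4^*$ split \cite{Ben}, so $M$ is semisimple. Only one of them has a $3$-dimensional $T_\sigma$-submodule, and that submodule is unique. Hence $\dim M=4<2a$, a contradiction.
\end{proof}

\begin{Lem}\label{l:ree}
If $X=\Ree(3)$, then line $3$ of Table~$\ref{t1}$ or line $10$ of Table~$\ref{t2}$ holds.
\end{Lem}

\begin{proof}
Since $\nu\mid54$, we have $a\le2$ and $\dim M\le6$. Hence $p=2$, $S=\SL_2(8)$ and $S_\sigma=D_{18}$. Also $F\supseteq\F_8$. Otherwise $F=\F_2$ and $M=\F_8^2$, on which an element of order $9$ is irreducible. Let $V_1,V_2,V_4$ be the natural module and its Frobenius twists, and put $V_{ij}=V_i\otimes V_j$. By \cite{Al}, $\mathrm{Ext}^1(V_i,V_j)=0$ and $\dim H^1(S,V_j)=1$. Let $P_j$ be the nonsplit module with submodule $V_j$ and trivial quotient. Thus $P_2$ is the space of binary quadratic forms. If $a=1$, then $M$ has dimension at most $3$ and is generated by an $S_\sigma$-fixed vector. So $M\cong P_j$, and line 3 holds.

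Let $a=2$, so that $F=\F_8$. The subgroup of order $9$ in $S_\sigma$ is faithful on $\PG(M_\sigma)$. If it were not, $X_\sigma$ would induce a regular group $3^2$ there, containing a semilinear element of order $3$; but such an element has fixed points. After twisting, $M_\sigma\cong V_1$ as an $S_\sigma$-module. The eigenvalues of an element of order $9$ show that the head of $M$ embeds in $V_1\oplus V_{12}$. If $\dim M=4$, the quoted cohomology forces $M\cong V_{12}$, the space of cubic forms. When $\cS$ is one line, this gives line 10.

Now let $\cS$ be the unital. Tensoring the system of line 3 with $V_1$ gives universal systems in the modules $P_j\otimes V_1$, and these violate Lemma~\ref{l:M}(1). It suffices to find a common quotient of $M$ and some $P_j\otimes V_1$ in which the two systems have the same image, and that image is still a system. For then they have the same $R_\ell$, and are isomorphic by universality.

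If $V_{12}$ is a quotient of $M$, use the multiplication map $P_2\otimes V_1\to V_{12}$. Otherwise $M$ has head $V_1$, and $M\ne M_\ell$. As $S_\ell$ is a Sylow $2$-subgroup, it fixes a nonzero linear form vanishing on $M_\ell$. This form does not factor through $V_1$. By Frobenius reciprocity, $M$ has a nonsimple quotient $\overline M$ that embeds in a principal series module. The principal series modules involving $V_1$ are multiplicity-free, with simple socle and simple head, and there are four of them. One has socle $V_1$ and one has head $V_1$, and neither can contain $\overline M$. The other two have composition factors $V_2,1,V_1,V_{41}$ and socle $V_2$ or $V_{41}$. Each of these has a unique submodule with head $V_1$.

The same reasoning applies to $P_4\otimes V_1$, with factors $V_1,V_{41}$, and to $P_1\otimes V_1$, with factors $V_1,1,1,V_2$. So $\overline M$ is $P_4\otimes V_1$ or $(P_1\otimes V_1)/\langle w\rangle$, where $w\in V_1\otimes V_1$ spans the fixed space. In both cases the image of $M_\sigma$ is the unique $S_\sigma$-submodule of its isomorphism type. As $w$ has tensor rank $2$, it does not lie in the sum of two members of the system, so their images remain disjoint.
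\end{proof}

\begin{Lem}\label{l:rest}
In all other almost simple cases, line $7$, $8$ or $9$ of Table~$\ref{t2}$ holds.
\end{Lem}

\begin{proof}
By Lemma~\ref{l:list} and Theorem~\ref{kantor}, $\cS$ is one line, so $\dim M=2a$. If $X_\sigma$ is almost simple, it fixes no point of a projective line, so $a\ge2$. If $T=\PSL_2(q)$ with $q\ne p$ prime, then $Q_\sigma$ acts nontrivially on $M_\sigma$ or on $M/M_\sigma$. So $a\ge(q-1)/2$, and $(q,a)=(5,2)$ or $(7,3)$.

Let $(q,a)=(7,3)$. The group $7{:}3$ has three orbits on $\PG(2,4)$, so $F=\F_2$. Eight disjoint planes of $\PG(5,2)$ extend to a spread, and every such spread is Desarguesian. So $T$ would lie in the soluble stabiliser of a component, a contradiction.

\case{Case 1: $a=2$.} Let $x_\sigma\in\Lambda^2M$ be a Pl\"ucker vector of $M_\sigma$. We claim that $S_\sigma$ fixes $x_\sigma$. This is clear if $T_\sigma$ is perfect, and $T_\sigma\ne M_{10}$ since $M_{10}\not\le\PGL_2(F)$.

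If $m=5$, then $F=\F_p$ with $p\in\{3,5,7,11,23\}$, and $S_\sigma=\SL_2(3)$. This has a nontrivial character over $F$ only for $p=7$. But then $X=S_5$ and $S_\sigma=\widehat X_\sigma'$, so the claim holds.

If $T=\PSL_2(5)$ has degree $6$, then $\nu\mid20$. The field $\F_3$ is impossible because an element of order $5$ is irreducible on $\F_3^4$. The field $\F_{19}$ is impossible because $5{:}4\not\le\PGL_2(19)$. For $F=\F_4$ the claim is clear. For $F=\F_9$ and $S=\SL_2(5)$, an element of order $4$ in $S_\sigma$ is not scalar on $M_\sigma$, so it has determinant $1$ there. If $F=\F_9$ and $S=A_5$, an eigenspace in $M_\sigma$ of an involution of $S_\sigma$ lies in an $X_\sigma$-orbit of length at most $5$, which is impossible.

So we may take the $x_\sigma$ to be permuted by $S$. They are singular, and their inner products are equal and nonzero. Their Gram matrix has rank at least $m-1$, so $m\le7$. Theorem~\ref{hering} gives the fields in line 7. If $p\nmid m-1$ the vectors are independent, and otherwise their sum is zero, as $\Lambda^2M$ is nondegenerate. By Witt's theorem the system is that of line 7 up to a collineation or correlation. That system is self-dual, so line 7 holds.

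\case{Case 2: $a=4$ and $T=A_m$.} Here $F=\F_2$ or $\F_3$. Let $z\in S$ have order $3$ and induce a $3$-cycle fixing $\sigma$. Then $z^2+z+1=0$ on $M_\sigma$. This is clear from Theorem~\ref{hering}, except when $m=7$ and $F=\F_2$. There the alternative is that $z$ has a $2$-dimensional fixed space on $M_\sigma$, and so a $4$-dimensional one on $M$. Then $M_\sigma$ is not involved in a $4$-dimensional $A_7$-module, so $M$ has composition factors $6,1,1$. The fixed space would then have dimension $6$.

As $z$ fixes two points, $z^2+z+1=0$ on $M$. The quotient of the induced module $\bigoplus M_\rho$ by all these relations is spanned by $M_\sigma$ and $M_\tau$, so it equals $M$. Thus the system is determined by the $S_\sigma$-module $M_\sigma$, and $\mathrm{End}_{S_\sigma}(M_\sigma)=F$ by Lemma~\ref{l:M}(1). This leaves $F=\F_2$ and $m\in\{7,8,9\}$. The module is unique up to conjugation by $S_m$, so line 8 holds.

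\case{Case 3: the remaining groups.} For $T=\PSL_2(11)$ or $M_{11}$ we have $a=4$. The field $\F_2$ is impossible since $11\nmid|\GL_8(2)|$. The field $\F_3$ is impossible since $40\nmid|A_5|$ and $M_{11}$ has trivial multiplier.

For $T=M_{22}$ we have $(F,a)=(\F_4,3)$, and $M$ is a $6$-dimensional unitary module of $3.M_{22}$. The $\SL_3(4)$-module $M_\tau$ is totally isotropic, so $M_\sigma\cong M/M_\tau$ is the conjugate dual of $M_\tau$ as an $S_{\sigma\tau}$-module. The maximal parabolic subgroup $S_{\sigma\tau}$ then fixes a point in just one of $M_\sigma$ and $M_\tau$. This is impossible, as some element interchanges $\sigma$ and $\tau$.

For $T=\Sp_6(2)$ we have $(F,a)=(\F_3,4)$, and $M$ is the unique faithful $8$-dimensional module of $2.\Sp_6(2)$. Any $4$-dimensional $\Sp_4(3)$-submodule is totally singular. If there were two, they would be disjoint and so lie in the same family of solids. By triality, $W(E_6)'$ would fix two singular points of $E_7/3E_7\perp\langle e\rangle$. But its fixed space is spanned by $e$ and the singular point of Construction~\ref{c:spor}. So line 9 holds.
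\end{proof}

\section{Systems with an affine group}\label{s:aff}

Here $X=E{:}X_0$ with $|E|=m=s^n$ and $s\ne p$. We identify $\Sigma$ with $E$ and $\sigma$ with $0$, so the lines through $\sigma$ are subgroups $E_\ell$. Commutators in $\widehat E$ define an alternating form $E\times E\to F^*$, whose radical is $X_0$-invariant. So either $\widehat E$ is abelian or the form is nondegenerate. In the latter case $\zeta_s\in F$ and $\sqrt m$ divides $\dim M$.

\begin{Lem}\label{l:aff1}
If $a=1$, then line $4$, $5$ or $6$ of Table~$\ref{t1}$ holds.
\end{Lem}

\begin{proof}
The $p'$-group $E_\ell$ embeds in $\PGL_2(F)$, so its order is $s$ or $4$. Suppose that $\cS$ is one line. By Lemma~\ref{l:M}(1), $F$ is generated by the cross-ratios of points of $\Sigma$. If $m=s$, then $X_0$ acts on $E$ by powers of the form $\pm p^i$, which gives line 5. If $m=4$, an element of $X$ fixes one point and cycles the other three, which gives line 6.

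Otherwise $\cS$ is an affine space with lines of size $s$ or $4$. The translation group of a plane embeds in $\PGL_3(F)$ but not in $\PGL_2(F)$. So the plane spans a $3$-space, and the line size is an odd prime $s$. If this translation group had an abelian preimage, it would contain an element with three distinct eigenvalues. The orbit of $M_\sigma$ under that element would not be collinear. So $s=3$ and no $2$-subspace of $E$ is isotropic, whence $n=2$. Now $E$ is the Heisenberg group in $\PGL_3(F)$, and $M_\sigma$ lies on a side of each of its four invariant triangles. This gives line 4.
\end{proof}

\begin{Lem}\label{l:aff2}
If $a\ge2$, then line $7$, $11$ or $12$ of Table~$\ref{t2}$ holds.
\end{Lem}

\begin{proof}
If $m\le4$, the system is described by a single $a\times a$ matrix, whose centraliser violates Lemma~\ref{l:M}(1). So $m\ge5$. When $s$ is odd and $-1\in X_0$, let $j$ be a lift of $-1$.

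\case{Case 1: $j$ exists and is trivial on $\PG(M_\sigma)$.} Normalise $j$ to be trivial on $M_\sigma$, so that $j^2=1$. By Lemma~\ref{l:M}(5), $M_\ell(1+j)=M_\sigma$ for every line $\ell\ni\sigma$. Hence $M(1+j)=M_\sigma$. By Lemma~\ref{l:M}(1), only scalars commute with $\langle\widehat E,j\rangle$.

If $\widehat E$ is abelian, then $x+x^{-1}$ is a scalar for each $x\in[\widehat E,j]$. So $\langle\widehat E,j\rangle$ spans a quaternion algebra, and $\dim M=2$, which is impossible. Thus the form is nondegenerate. We have $M=M'\otimes M''$, where $M'$ is the space of $F$-valued functions on $\F_s^{n/2}$, and $j$ is the parity operator tensored with a map of $M''$. That map commutes with $\langle\widehat E,j\rangle$, so it is scalar, and then $\dim M''=1$. As $2a\le\dim M$, the space $M_\sigma$ consists of the odd functions. Multiplying it by the powers of $\zeta_s^{y_1}$ gives subspaces whose span has codimension $(s^{n/2-1}+1)/2$. They are pairwise disjoint, so $n=2$, $a=(s-1)/2$ and $\cS=\AG(2,s)$.

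Now $|F|\equiv1\pmod s$, so $\nu$ is prime to $s$ and divides $(s-1)^2(s+1)$. As $\nu>(s+1)^{a-1}$, we have $s\le7$. For $s=7$, the number $\nu$ would be odd and divide $288$, which is impossible. For $s=5$ we get $|F|=11$ or $31$. Then $X_0\le\SL_2(5)$, so $\nu\mid60$ and line 12 holds.

\case{Case 2: $X_0\le\GaL_1(m)$, and Case 1 does not hold.} Here $\nu$ divides $n(m-1)$. Put $C=X_0\cap\GL_1(m)$, so that $m-1$ divides $n|C|$.

Let $s=2$. If the form is nondegenerate, it is $C$-invariant, so $|C|\le2^{n/2}+1$. This forces $n=4$ and $|C|\le5$, whereas $15$ divides $|C|$. So $\widehat E$ is abelian. Taking commutators of its Sylow $2$-subgroup with $C$ gives a normal lift of $E$. Hence $2^n-1\le\dim M\le(n/2+1)a$. This is incompatible with $(3^a-1)/2\le\nu\le n(2^n-1)$.

Let $s$ be odd. Then $|C|$ is even, so $j$ exists. It is central in $X_0$ and nontrivial on $\PG(M_\sigma)$, so it fixes no point there. Therefore $j$ is linear and $j^2$ is a nonsquare. So $p$ is odd, and $a$ and $\dim M$ are even.

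If the form is nondegenerate, then $2\sqrt m\le(n+1)a$ and $(2s+1)^{a-1}<\nu\le n(m-1)$. These force $m=9$, $a=2$ and $F=\F_7$. Then $X_0=Q_8$ is regular on $\PG(1,7)$, which is impossible.

If $\widehat E$ is abelian, then $[\widehat E,j]$ is a normal lift of $E$. With $|F|=p^e$, this gives $m-1\le(n+1)ae$ and $p^{ae/2}<\nu\le n(m-1)$. So $m\in\{5,7,9\}$. For $m=7$ or $9$ we get $ae\ge4$, so $\nu\ge p^2+1$, which is too large. Hence $m=5$, $F=\F_3$ and $a=2$. A lift $g$ of a generator of $X_0$ satisfies $g^4=-1$, so it has determinant $1$ on $M$ and $-1$ on $M_\sigma$. It follows that the Pl\"ucker vectors, permuted by the lift of $E$, have equal inner products. As in Lemma~\ref{l:rest}, line 7 holds.

\case{Case 3: $X_0\not\le\GaL_1(m)$, and Case 1 does not hold.} Take $Y$ as in Theorem~\ref{hering}. Suppose that $s$ is odd and $-1\in Y$. Then the image of $Y$ on $\PG(M_\sigma)$ has a central involution, which is central in the image of $X_0$. Apply Theorem~\ref{hering} in characteristic $p$. If $Y$ is quasisimple, its image is one of the four simple groups that occur in two characteristics. If $Y$ is extraspecial, the image of $X_0$ is as in part (3) of that theorem and has trivial centre. Both are contradictions. So either $s=2$, or $Y=\SL_b(q)$ with $b$ odd. In particular $Y$ is perfect and transitive on $E^\#$.

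\case{Claim: $Y$ is nontrivial on $\PG(M_\sigma)$.} Suppose not, and lift $Y$ so that it is trivial on $M_\sigma$. Let $E_1$ be $E$ or some $E_\ell$, and assume that $\widehat E_1$ is abelian. Let $\kappa_1$ be $\kappa$ or $2$, respectively. After extending scalars, decompose $M_1=\sum_{\tau\in E_1}M_\tau$ into weight spaces for $\widehat E_1$. The stabiliser $Y_1$ of $E_1$ in $Y$ is transitive on $E_1^\#$. So it fixes at most one weight, and its other orbits on weights have lengths $\lambda$ with $\lambda(\lambda-1)\ge|E_1|-1$. Since $M_\sigma$ is disjoint from every weight space, it embeds in the $Y_1$-fixed space of the sum of the non-fixed weight spaces. Hence $\dim M_1\ge\lambda a$ for some such $\lambda$, and so
\[
\kappa_1(\kappa_1-1)\ge|E_1|-1.
\]
This fails for $E_1=E$. So the form is nondegenerate, and $s=2$. If $\cS$ is an affine space, a $Y$-invariant alternating form vanishes on $E_\ell$, and the inequality fails for $E_1=E_\ell$. If $\cS$ is one line, an involution of $Y$ fixes at least four points, contrary to Lemma~\ref{l:M}(4). This proves the claim.

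\smallskip
By the claim, $s=2$ and $Y$ is $\SL_3(2)$, $\SL_2(4)$ or $A_6$. In the first case $a=2$, $\dim M=4$ and $\widehat E$ is abelian. But $Y$ has an orbit of length at least $7$ on the weights, a contradiction. So $m=16$, either $a=2$ or $(F,a)=(\F_3,4)$, and $\cS$ is one line or $\AG(2,4)$.

Suppose that $\widehat E$ is abelian. The $Y$-orbits on the $16$ possible weights have lengths $1,15$ or $6,10$. This excludes $\dim M\in\{4,8\}$, so $\cS=\AG(2,4)$. The eigenspaces in $M_\ell$ of each nonidentity element of $E_\ell$ are disjoint from $M_\sigma$, so both have dimension $a$. Hence all four weights of $\widehat E_\ell$ occur in $M_\ell$. An orbit of length $6$ restricts to only three of them, so $\dim M\ge10$. Thus $F=\F_3$, $\dim M\le12$, and the weight spaces in an orbit of length $10$ are $1$-dimensional. But the stabiliser of such a weight in $\widehat Y'=\SL_2(5)$ contains a square root of $-1$. This is impossible over $\F_3$.

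So the form is nondegenerate. Since $Y$ preserves no quadratic form on $E$, the group $\widehat E$ is not extraspecial, and so $F\ne\F_3$. Therefore $a=2$ and $\dim M=4$. The group $\widehat E$ has six orthogonal $1$-dimensional weight spaces in $\Lambda^2M$, and $Y$ permutes them transitively. The singular vector $x_\sigma$ is fixed by $\widehat Y'$, so its six components have the same nonzero norm. Hence $p=3$ and $F=\F_9$, and we obtain the sixteen points of line 11. The six possible planes $\AG(2,4)$ are conjugate under $A_6$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

It remains to determine the class $[c]$.

\begin{Lem}\label{l:twist}
If $[c]\ne0$, then $\D$ is $\mathrm{CM}(3^f)$, $\mathrm{CMU}(3^f)$ or $\mathrm{TU}(4)$.
\end{Lem}

\begin{proof}
If $K\ne N$, then $K/N$ acts completely reducibly on each $U_\sigma$, with no nonzero fixed vectors. The same then holds on $\cC$, so $[c]=0$. Hence $X\le\GL(V)$ and $r-1$ divides $|X_\sigma|$. Also $\cS$ has more than one line. In line 3 we would have $7\mid54$. In lines 4, 11 and 12 we need $\dim V\ge m-1$. This fails in lines 11 and 12, and in line 4 it gives $d\ge3$ and $p^d-1\mid48$, which is impossible. So line 1 or 2 holds.

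We next show that $t=1$. In Lie type, $Q_\sigma$ is trivial on $U_\sigma$, so $T$ is trivial on $\PG(F^t)$. Thus $T$ acts linearly on $M$, and $X/T$ is a group of field automorphisms. It is transitive on $\PG(F^t)$, which forces $t=1$. If $X=A_7$, then $t=1$ or $3$, and $A_7$ has no nontrivial module of dimension $3$ over $\F_2$.

Scalar multiples of $[c]$ give isomorphic spaces. By Section~\ref{s:tw}, it suffices to show that the fixed space $\cC^T$ has dimension at most $1$ over $F$, and is zero except in the listed cases.

\case{Case 1: $\cS=\PG(n-1,q)$.} The associator \eqref{e:A} is $T$-invariant. The stabiliser of a $3$-space induces at least $\SL_3(q)$ on it. So there $A(u,v,w)=\gamma(\det(u,v,w))$ for some function $\gamma$. The identity
\[
A(v,w,x)-A(u+v,w,x)+A(u,v+w,x)-A(u,v,w+x)+A(u,v,w)=0,
\]
with $x=\lambda w$, shows that $\gamma$ is additive. The symmetry of $e$ gives $A(u,v,w)+A(v,w,u)+A(w,u,v)=0$, so $3\gamma=0$. Hence $p=3$, and homogeneity gives $\gamma(\lambda^3)=\lambda\gamma(1)$. If $n\ge4$, the stabiliser induces $\GL_3(q)$, so $\gamma(-1)=\gamma(1)$ and $\gamma=0$. Thus $n=3$, and $[c]$ is determined by $\gamma(1)$.

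\case{Case 2: $\cS$ is the Hermitian unital, with $q=p^f$.} Here $T=S=\SU_3(q)$. A class in $\cC^S$ defines a group $N.S$. Its point stabiliser is an extension of $B$ by $U_\sigma^\perp$. This gives a linear map $\cC^S\to H^2(B,U_\sigma^\perp)$, which we claim is injective. Suppose that $B$ lifts to the stabiliser of $\alpha$. As $B$ is the normaliser of a trivial intersection Sylow $p$-subgroup, restriction $H^i(S,N)\to H^i(B,N)$ is bijective for $i\ge1$. So the lift extends to a complement $S$, and $\alpha^S$ is a transversal. Its points over $\ell$ are the fixed points of $z_\ell$, and these form a line. So $\alpha^S$ is a section, proving the claim.

Put $w_1=2-q$ and $w_2=q+1$, and consider the spectral sequence for $Z(Q)\trianglelefteq Q$. By \eqref{e:wt}, $\dim H^2(B,U_\sigma^\perp)$ is at most the number of ways of writing $1-q$ or $q$, modulo $q^2-1$, as one term or a sum of two distinct terms from
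\[
p^iw_1\quad(0\le i<2f),\qquad p^jw_2\quad(0\le j<f).
\]
For $q=3$ the only way is $3\equiv7+4$. For $q=4$ the ways are $12\equiv13+14$, $12\equiv7+5$ and $4\equiv14+5$. The last two come from products $xz\in E_2^{1,1}$, each spanning its weight space. They do not survive, since $d_2(xz)=x\,d_2(z)\ne0$ in the polynomial ring $H^*(Q/Z(Q))$.

Let $q\ge5$. Modulo $q-1$ we have $(w_1,w_2,1-q,q)\equiv(1,2,0,1)$, and modulo $q+1$ we have $(w_1,w_2,1-q,q)\equiv(3,0,2,-1)$. So a term $p^iw_1$ must occur.
\begin{itemize}
\item If it occurs alone, the target is $q$ and $p^i\equiv1\pmod{q-1}$. Then $\pm3\equiv-1\pmod{q+1}$, which is false.
\item If it occurs with $p^{i'}w_1$, then $p^i+p^{i'}\equiv0$ or $1\pmod{q-1}$. This forces $p=2$ and $\{i,i'\}=\{f-1,2f-1\}$. The sum is then $0$ modulo $q+1$, which is not a target.
\item Suppose it occurs with $p^jw_2$. The target $1-q$ needs $p^i+2p^j\equiv0\pmod{q-1}$, which has no solution. The target $q$ needs $3p^i\equiv-1\pmod{q+1}$. So $p=3$ and $i=f-1$, and then $j$ is unique.
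\end{itemize}
Thus $\dim\cC^S\le1$, and $\cC^S=0$ unless $p=3$ or $q=4$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
If the subspaces $U_\sigma$ of Section~\ref{s:ker} intersect, part (4) holds by Theorem~\ref{t:meet}. Otherwise $\D\cong\D(\U,c)$, with $\U$ as in Lemma~\ref{l:M}. If $G^\Sigma$ is affine, then $p\nmid m$ by Hypothesis~\ref{hyp}. So Lemmas~\ref{l:lie}--\ref{l:rest}, \ref{l:aff1} and~\ref{l:aff2} show that $M$ is in Table~\ref{t1} or~\ref{t2}, with $t=1$ in the latter case. If $[c]=0$ we get part (1) or (2), and otherwise Lemma~\ref{l:twist} gives part (3). The converse was proved in Section~\ref{s:ex}.
\end{proof}

\section{Disconnected rank 3 partial linear spaces}\label{s:dis}

Let $\D$ be a disconnected proper partial linear space with an imprimitive rank $3$ group $G$. The collinear pairs are those lying within a block. So each block carries a linear space on which $G_\sigma^\sigma$ is $2$-transitive. Thus $\D$ is a disjoint union of $m\ge2$ copies of one line of size at least $3$, or of one of the spaces classified by Kantor (Theorem~\ref{kantor}). Conversely, every such union admits a wreath product of rank $3$. Together with Theorem~\ref{main} and \cite[Theorem 1.11]{BDP}, this proves Corollary~\ref{cor}.

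\end{document}
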